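# A short proof of Li's classification of affine function-valued valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin Li classified the $\mathrm{SL}(n)$ contravariant valuations with values in $C(\mathbb R^n)$, $n\ge3$, that are continuous on convex bodies or measurable on polytopes. We give a short proof of all four forms of his theorem, in both directions. To evaluate a valuation at a vector $x$, we decompose the base of a simplex from the point where the line $\mathbb Rx$ meets the hyperplane of that base. This removes the coordinate computations of the earlier proofs and leaves one dissection lemma and one Cauchy equation.

## 1. Introduction

### The theorem

Let $n\ge 3$. Write $\mathcal K^n$ and $\mathcal P^n$ for the nonempty compact convex sets and the nonempty convex polytopes in $\mathbb R^n$, with the Hausdorff metric. A subscript $o$ restricts to sets containing the origin $o$. Square brackets denote convex hulls, $V$ is volume, $h_K$ is the support function, and $S_K$ is the surface area measure. The space $C(\mathbb R^n)$ carries the topology of locally uniform convergence, and *measurable* means Borel measurable.

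A map $Z$ is a *valuation* if $Z(K\cup L)+Z(K\cap L)=ZK+ZL$ whenever all four sets lie in its domain. If $Z$ takes values in $C(\mathbb R^n)$, we write $Z(K,x)=ZK(x)$. We call $Z$ *contravariant* if $Z(\phi K,\phi x)=Z(K,x)$ for all $\phi\in\mathrm{SL}(n)$.

For $\zeta\in C(\mathbb R)$ put
$$Z_\zeta(K,x)=\frac1n\int_{\{h_K\ne0\}}\zeta\Big(\frac{x\cdot u}{h_K(u)}\Big)h_K(u)\,dS_K(u).$$
Also put
$$\Pi(K,x)=V_1(K,[-x,x])=\frac1n\int_{S^{n-1}}|x\cdot u|\,dS_K(u),\qquad \varepsilon(K)=(-1)^{\dim K}\mathbf 1_{\operatorname{relint}K}(o).$$
We say that $\zeta$ satisfies the growth condition **(G)** if $\zeta(t)/t\to0$ as $|t|\to\infty$. For real numbers $a,b,c,\tilde a,\tilde c$ and functions $\zeta,\tilde\zeta\in C(\mathbb R)$, consider
$$a+b\,\varepsilon(K)+c\,\Pi(K,x)+Z_\zeta(K,x)+\tilde a\,\mathbf 1_K(o)+\tilde c\,\Pi([o,K],x)+Z_{\tilde\zeta}([o,K],x).\tag{1}$$

**Theorem** (Li [3, Theorems 1.1–1.4]). *For maps with values in $C(\mathbb R^n)$, the following hold.*

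* **(A)** *The measurable contravariant valuations on $\mathcal P_o^n$ are exactly the maps (1) without the terms carrying a tilde.*
* **(B)** *The continuous contravariant valuations on $\mathcal K_o^n$ are exactly the maps (1) without the terms carrying a tilde, with $b=0$ and with $\zeta$ satisfying (G).*
* **(C)** *The measurable contravariant valuations on $\mathcal P^n$ are exactly the maps (1).*
* **(D)** *The continuous contravariant valuations on $\mathcal K^n$ are exactly the maps (1) with $b=\tilde a=0$ and with $\zeta,\tilde\zeta$ satisfying (G).*

*In each case the valuation determines the parameters uniquely.*

### Earlier proofs

The theorem extends the characterizations of projection bodies and $L_p$ projection bodies by Ludwig [4, 5], Haberl [2] and Parapatits [7]. It also extends the classification of measurable invariant real valuations by Ludwig and Reitzner [6].

I know of two proofs. Li [3] reduces to standard simplices by inclusion–exclusion and then uses four lemmas:

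* a block-matrix computation for lower-dimensional polytopes (Lemma 5.1);
* two functional equations, each derived from its own pair of explicit matrices (Lemmas 5.2 and 5.3);
* an induction on the number of nonzero coordinates of $x$, with three substitutions according to their signs and sizes (Lemma 5.4).

The last lemma passes from $x$ on a coordinate axis to general $x$. Tang, Li and Leng [9] removed measurability from (A) and (C) and allowed values in $C(\mathbb R^n\setminus\{o\})$. Their proof retains these four lemmas and adds a fifth.

### What is new

The new contribution is the proof, which makes three simplifications.

1. **The apex of the dissection depends on $x$.** The reduction from polytopes to simplices is needed in any case. We apply it a second time, inside an affine hyperplane, with apex on the line $\mathbb Rx$. Then $x$ is a multiple of a vertex of every top-dimensional simplex that occurs, and no induction on coordinates is needed.
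2. **One identity covers all dimensions.** The matrix-free formula (3) replaces the other three lemmas. It serves both for simplices with a vertex at $o$ and for their opposite faces.
3. **The converse is read off from one continuous integrand.** Condition (G) makes $h\,\zeta(s/h)$ a continuous function on $\mathbb R^2$, which gives continuity of $Z_\zeta$. Truncating $\zeta$ then gives measurability. This replaces the integral estimates, the semicontinuity argument and the analysis of the compact-open topology in [3, Theorem 4.1].

Several ingredients are old. Lemma 1 is a known type of statement (see [1, Lemma 3.2] and [6]), and we prove it without the inclusion–exclusion theorem. Cutting a simplex in two to obtain a functional equation is the standard device of [2, 3, 5]; we use it in the coordinate-free manner of [6]. The three-case check of the valuation property in Lemma 3 is Li's, and the limiting polytopes in Section 5 are variants of his.

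### Standard facts

We use no classification theorem, only the following background, which [3] also uses.

* **(F1)** A measurable additive function $(0,\infty)\to\mathbb R$ is linear.
* **(F2)** The space $C(\mathbb R^n)$ is separable and metrizable, so sums and pointwise limits of sequences of measurable maps into it are measurable. The evaluation $(f,x)\mapsto f(x)$ is continuous.
* **(F3)** (See [8].) The map $K\mapsto S_K$ is a weakly continuous valuation. On an open subset of the sphere, $S_K$ is determined by the restriction of $h_K$ to that subset. If $K\cup L$ is convex, then $h_{K\cup L}=\max(h_K,h_L)$ and $h_{K\cap L}=\min(h_K,h_L)$. For $x\neq o$, Cauchy's projection formula gives
$$\tfrac n2\,\Pi(K,x)=|x|\operatorname{vol}_{n-1}(K|x^\perp)=V(K+[o,x])-V(K).$$
* **(F4)** The functionals $\varepsilon(P)$ and $\mathbf 1_P(o)$ are measurable $\mathrm{SL}(n)$ invariant valuations on $\mathcal P^n$. The elementary check is in [6, Sections 3–5].

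## 2. A dissection lemma

If $K$, $L$ and $K\cup L$ are compact and convex, then
$$[o,K\cup L]=[o,K]\cup[o,L],\qquad [o,K\cap L]=[o,K]\cap[o,L].\tag{2}$$
For the one nontrivial inclusion, let $o\ne y\in[o,k]\cap[o,l]$ with $k\in K$ and $l\in L$. The segment $[k,l]\subset K\cup L$ is connected, so it contains a point $z\in K\cap L$, and $y\in[o,z]$. Thus composing a valuation with the continuous map $K\mapsto[o,K]$ gives a valuation.

In the next lemma, a simplex counts as a face of itself.

**Lemma 1.** *Let $p$ be a point of a finite-dimensional affine space $A$. Let $\mu$ be a real valuation, defined either on all polytopes in $A$ or on those containing $p$. Suppose that $\mu$ vanishes on each member of its domain that is a face of a simplex with vertex $p$. Then $\mu=0$.*

*Proof.* We use induction on $m=\dim A$, the case $m=0$ being trivial. Take $p$ as the origin $o$.

By induction, $\mu$ vanishes in every hyperplane through $o$. In a hyperplane missing $o$, the valuation $F\mapsto\mu([o,F])$ vanishes on all simplices, hence identically by induction. The same holds there for $F\mapsto\mu(F)$, if it is defined. So $\mu$ vanishes on lower-dimensional polytopes and on pyramids with apex $o$.

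Let $P$ be an $m$-dimensional polytope in the domain. Each facet $G$ of $P$ with $o\notin\operatorname{aff}G$ spans a cone $\operatorname{pos}G$. The facet hyperplanes of all these cones divide $A$ into closed conical cells $C$. Cutting $P$ by these hyperplanes one at a time gives
$$\mu(P)=\sum\mu(P\cap C),$$
where the sum is over the cells with $\dim(P\cap C)=m$.

Fix such a cell, and a ray from $o$ through an interior point of $P\cap C$. The ray leaves $P$ through a facet $G$ with $o\notin\operatorname{aff}G$. The cone $\operatorname{pos}G$ meets the interior of $C$, so it contains $C$. Hence every ray from $o$ in $C$ leaves $P$ through $F=G\cap C$.

If $o\in P$, then $P\cap C=[o,F]$. If $o\notin P$, the same argument gives a facet $G'$ such that all these rays enter $P$ through $F'=G'\cap C$, and then
$$(P\cap C)\cup[o,F']=[o,F],\qquad (P\cap C)\cap[o,F']=F'.$$
In both cases $\mu(P\cap C)=0$. ∎

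## 3. The main step

Let $\mathcal B$ be the set of polytopes whose affine hull misses $o$. The simplices in $\mathcal B$ are the sets $[v_1,\dots,v_d]$ with linearly independent vertices. Put $\Delta_d=[e_1,\dots,e_d]$ and $T_d=[o,\Delta_d]$.

**Proposition 2.** *Let $W:\mathcal B\to C(\mathbb R^n)$ be a measurable contravariant valuation such that*
$$W(\Delta_1,e_n)=W(\Delta_{n-1},e_n)=W(\Delta_n,te_n)=0\qquad\text{for all }t\in\mathbb R.$$
*Then $W$ vanishes on every simplex in $\mathcal B$.*

*Proof.* We use induction on the number $d$ of vertices. Since $n\ge3$, every linearly independent pair $(v,x)$ is an $\mathrm{SL}(n)$ image of $(e_1,e_n)$. So $W(\{v\},x)=0$ for a dense set of $x$, and hence for all $x$. This settles $d=1$. Now let $2\le d\le n$.

**Step 1: one identity.** For every basis $v_1,\dots,v_n$ and every $t\in\mathbb R$, we claim that
$$W([v_1,\dots,v_d],tv_n)=W(\Delta_d,te_n)\,|\det(v_1,\dots,v_n)|.\tag{3}$$

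Fix $t$. The left side is unchanged if we apply an element of $\mathrm{SL}(n)$ to the basis. It is also unchanged if we swap $v_1$ and $v_2$, because $d\ge2$ and $n\ge3$. It therefore equals $f(|\det(v_1,\dots,v_n)|)$ for some $f:(0,\infty)\to\mathbb R$.

Given $\alpha,\beta>0$, take a basis with determinant $\alpha+\beta$ and put $w=(\alpha v_1+\beta v_2)/(\alpha+\beta)$. Replacing $v_1$ by $w$, or $v_2$ by $w$, gives bases with determinants $\alpha$ and $\beta$. The two corresponding simplices have union $[v_1,\dots,v_d]$ and intersection $[w,v_3,\dots,v_d]$. By induction $W$ vanishes on the intersection, so
$$f(\alpha+\beta)=f(\alpha)+f(\beta).$$
Since $f(r^n)=W(r\Delta_d,rte_n)$ is measurable in $r$, the function $f$ is linear. This proves (3).

**Step 2: the case $d<n$.** Here $W(\Delta_d,e_n)=0$. For $d=n-1$ this is a hypothesis. For $d\le n-2$ it holds because doubling $v_{n-1}$ doubles the right side of (3) and leaves the left side unchanged. So (3), with $t=1$, gives $W([v_1,\dots,v_d],x)=0$ for all $x$ outside the span of $v_1,\dots,v_d$. By continuity this holds for all $x$.

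**Step 3: the case $d=n$.** Let $H$ be a hyperplane missing $o$, and let $x$ be a vector not parallel to $H$. Then $x=tp$ for some $p\in H$ and $t\neq0$. Consider the real valuation $W(\cdot,x)$ on the polytopes in $H$. It vanishes on simplices with fewer than $n$ vertices, by induction. It also vanishes on every simplex $[v_1,\dots,v_{n-1},p]$ with $n$ vertices, since (3) gives
$$W([v_1,\dots,v_{n-1},p],tp)=W(\Delta_n,te_n)\,|\det(v_1,\dots,v_{n-1},p)|=0.$$
Lemma 1, applied in $H$ with apex $p$, shows that $W(F,x)=0$ for every polytope $F\subset H$. By continuity this holds also for $x$ parallel to $H$. ∎

## 4. The maps (1) have the stated properties

**Lemma 3.** *For every continuous $g:\mathbb R^2\to\mathbb R$, the formula*
$$I_g(K,x)=\frac1n\int_{S^{n-1}}g(x\cdot u,h_K(u))\,dS_K(u)$$
*defines a continuous valuation $\mathcal K^n\to C(\mathbb R^n)$.*

*Proof.* If $K_i\to K$ and $x_i\to x$, the integrands converge uniformly and the measures converge weakly. So $I_g$ is jointly continuous, and hence continuous as a map into $C(\mathbb R^n)$.

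Let $K\cup L$ be convex, and use (F3). On the open set $\{h_K>h_L\}$, the support function and surface area measure of $K\cup L$ are those of $K$, and the ones of $K\cap L$ are those of $L$. On $\{h_K<h_L\}$ the roles are reversed. On $\{h_K=h_L\}$ the four integrands coincide, and $S_{K\cup L}+S_{K\cap L}=S_K+S_L$. So the valuation identity holds on each of the three sets. ∎

Taking $g(s,h)=|s|$ shows that $\Pi$ is a continuous valuation. It is contravariant by the volume formula in (F3).

Next consider $Z_\zeta$ on a polytope $P$. If $\dim P<n$, then $Z_\zeta P=0$: either $S_P=0$, or the contributions of two opposite normals cancel. If $\dim P=n$, then
$$Z_\zeta(P,x)=\sum_G\pm\,\zeta(\ell_G(x))\,V([o,G]).\tag{4}$$
Here $G$ runs over the facets with $o\notin\operatorname{aff}G$, and $\ell_G$ is the linear functional equal to $1$ on $G$. The sign is $+$ exactly when $P$ and $o$ lie on the same side of $\operatorname{aff}G$. Each term is unchanged under $(P,x)\mapsto(\phi P,\phi x)$ for $\phi\in\mathrm{SL}(n)$, so $Z_\zeta$ is contravariant on $\mathcal P^n$.

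*Suppose that $\zeta$ satisfies (G).* Put $g(s,h)=h\,\zeta(s/h)$ for $h\ne0$, and $g(s,0)=0$. For each $\delta>0$ there is an $M$ with $|\zeta(t)|\le\delta|t|+M$ for all $t$, and so
$$|g(s,h)|\le\delta|s|+M|h|.$$
Thus $g$ is continuous also along $h=0$. By Lemma 3, $Z_\zeta=I_g$ is a well-defined continuous valuation on $\mathcal K^n$. It is contravariant because polytopes are dense.

*Now let $\zeta\in C(\mathbb R)$ be arbitrary.* The truncations $\zeta_k=\max(-k,\min(k,\zeta))$ satisfy (G). By (4), $Z_{\zeta_k}P\to Z_\zeta P$ in $C(\mathbb R^n)$ for each polytope $P$. So on $\mathcal P^n$ the map $Z_\zeta$ is a pointwise limit of continuous valuations, and is therefore a measurable valuation.

Together with (2) and (F4), this shows that all the maps listed in (A)–(D) have the stated properties.

## 5. There are no other valuations

### Parts (A) and (C)

The sets $T_{n-1}$, $T_n$ and $\Delta_n$ all project along $e_n$ onto $T_{n-1}$, which has $(n-1)$-volume $1/(n-1)!$. So (F3) and (4) give the following values.

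| $(K,x)$ | value of (1) |
|---|---|
| $(T_1,e_n)$ | $a+\tilde a$ |
| $(\{o\},e_n)$ | $a+\tilde a+b$ |
| $(T_{n-1},e_n)$ | $a+\tilde a+2(c+\tilde c)/n!$ |
| $(T_n,te_n)$ | $a+\tilde a+\big(2(c+\tilde c)\lvert t\rvert+\zeta(t)+\tilde\zeta(t)\big)/n!$ |
| $(\Delta_1,e_n)$ | $a$ |
| $(\Delta_{n-1},e_n)$ | $a+2\tilde c/n!$ |
| $(\Delta_n,te_n)$ | $a+\big(2(c+\tilde c)\lvert t\rvert+\tilde\zeta(t)\big)/n!$ |

In case (A), omit the last three rows and the parameters with a tilde. The system is triangular: its rows determine in turn
$$a+\tilde a,\quad b,\quad c+\tilde c,\quad \zeta+\tilde\zeta,\quad a,\quad\tilde c,\quad\tilde\zeta.$$
So for a given measurable contravariant valuation $Z$, exactly one choice of parameters makes (1) agree with $Z$ on the listed pairs. The resulting $\zeta$ and $\tilde\zeta$ are continuous because $Z$ takes values in $C(\mathbb R^n)$. This also proves the uniqueness statement in all four cases.

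Let $D$ be $Z$ minus this map. By Section 4, $D$ is a measurable contravariant valuation, and it vanishes on the listed pairs. The function $D\{o\}$ is continuous and $\mathrm{SL}(n)$ invariant, hence constant, hence zero. Proposition 2 applies to $F\mapsto D[o,F]$, and in case (C) also to $F\mapsto DF$. So $D$ vanishes on every member of its domain that is a face of a simplex with vertex $o$. Lemma 1, applied to $D(\cdot,x)$ for each $x$, gives $D=0$.

### Parts (B) and (D)

Let $Z$ be a continuous contravariant valuation. By (A) or (C), it is given by (1) on polytopes.

Let $r\downarrow0$. The convergence $rT_1\to\{o\}$ gives $b=0$. In case (D), the convergence $\{re_1\}\to\{o\}$ then gives $\tilde a=0$. Since $\Pi$ is continuous, the map
$$R(P,x)=Z_\zeta(P,x)+Z_{\tilde\zeta}([o,P],x)$$
is therefore continuous on the polytopes in the domain, where $\tilde\zeta=0$ in case (B).

Put $F_r=T_{n-1}+re_n$. Both $[o,F_r]$ and $F_r$ tend to $T_{n-1}$, where $R$ vanishes. By (4),
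$$R([o,F_r],\pm e_n)=\frac r{n!}\,(\zeta+\tilde\zeta)(\pm1/r),$$
and in case (D) also
$$R(F_r,\pm e_n)=\frac r{n!}\,\tilde\zeta(\pm1/r).$$
These values tend to $0$, so $\zeta$ and $\tilde\zeta$ satisfy (G). By Section 4, the map (1) is then continuous on convex bodies. It agrees with $Z$ on the dense set of polytopes, and hence everywhere. This completes the proof of the theorem. ∎

## 6. Remark: weakening measurability

In Step 1, measurability is needed only for $d=n$. Indeed, for $d<n$ the function $f(\alpha)=W(\Delta_d,\alpha te_n)$ is continuous. So the representation in (A) holds as soon as each function $r\mapsto Z(rT_n,rte_n)$ is measurable. This is Li's Theorem 1.2′.

The same argument gives the representation of Tang, Li and Leng [9, Theorem 1]. It states that every contravariant valuation $Z:\mathcal P_o^n\to C(\mathbb R^n\setminus\{o\})$ has the form in (A), with $Z_\zeta$ replaced by
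$$Y(P,x)=\sum_{u:\,h_P(u)>0}\psi\Big(\frac{x\cdot u}{h_P(u)},\ \frac1n h_P(u)S_P(\{u\})\Big).$$
Here $\psi:\mathbb R\times[0,\infty)\to\mathbb R$ is continuous in its first variable and additive in its second.

To see this, subtract $a+b\varepsilon+c\Pi$ so that $Z$ vanishes on the first three pairs of the table, and put $WF=Z[o,F]$. As before, $Z\{o\}=0$ and $W$ vanishes on simplices with fewer than $n$ vertices. For $d=n$ and $t\ne0$, Step 1 produces an additive function $f_t$; set $f_t(0)=0$. Apply Step 3 to the valuation $F\mapsto W(F,x)-f_t(n!\,V([o,F]))$ on the polytopes in $H$. For every simplex $F\in\mathcal B$ with $n$ vertices, this gives
$$W(F,x)=f_{\ell_F(x)}\big(n!\,V([o,F])\big)\qquad\text{whenever }\ell_F(x)\ne0.$$

The left side is continuous on $\mathbb R^n\setminus\{o\}$. Hence $f_t(\alpha)$ is continuous in $t$ and extends continuously to $t=0$. The limit $f_0$ is additive, and the formula holds for all $x\neq o$. Put $\psi(t,\alpha)=f_t(n!\,\alpha)$. The three-case argument of Lemma 3, applied to each $u$, shows that $Y$ is a valuation, and Lemma 1 gives $Z=Y$.
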